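\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\newcommand{\PP}{\mathbb P}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cE}{\mathcal E}
\newcommand{\cA}{\mathcal A}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\ord}{\operatorname{ord}}

\begin{document}
\title[Powers of a general linear form]{Powers of a general linear form on height three complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be a graded Artinian complete intersection of height three and socle degree $e$ over a field of characteristic zero, and let $\ell$ be a general linear form. Harima, Migliore, Nagel and Watanabe proved that $\times\ell^k:A_i\to A_{i+k}$ has maximal rank for $k=1$, and conjectured the same for every $k$. We prove the following.
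\begin{enumerate}
\item For \emph{every} such $A$ and every $k$, this map has maximal rank whenever $|2i+k-e|>k/3$.
\item If $E$ is a rank two bundle on $\PP^2$ with $c_1(E)\geq0$ and $2k\geq 3c_1(E)+10$, then every section of $E$ on a general $k$-fold line extends to the plane.
\end{enumerate}
The first statement is deduced from the second, whose proof uses connections and reduction modulo $p$.
\end{abstract}
\maketitle

\section{Introduction}

Let $A$ be a graded Artinian algebra over a field $K$ of characteristic zero, let $\ell$ be a general linear form, and consider the maps
\begin{equation}\label{map}
\times\ell^k:A_i\longrightarrow A_{i+k}.
\end{equation}
The \emph{Weak Lefschetz property} asks that they have maximal rank for $k=1$, and the \emph{Strong Lefschetz property} asks this for all $k$. Monomial complete intersections, and hence general ones, have both properties (\cite{St}, \cite{Wa}). Much less is known for arbitrary complete intersections.

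The basic result is due to Harima, Migliore, Nagel and Watanabe \cite{HMNW}. By applying the Grauert--M\"ulich theorem to the syzygy bundle, they showed that every height three complete intersection has the Weak Lefschetz property. They conjectured that it also has the Strong Lefschetz property. Failla, Flores and Peterson \cite{FFP} extended the theorem to the first cohomology module of any rank two bundle on $\PP^2$. Marangone \cite{Ma} settled the case $k=2$, which is tied to Hulek's jumping lines of the second kind \cite{Hu}. If $e$ is the socle degree, composing these maps shows that (\ref{map}) has maximal rank when $|2i+k-e|>k-3$. For each $k\geq3$ this leaves $k-2$ values of $i$ undecided.

Our main result (Theorem \ref{main}) is that for every height three complete intersection, (\ref{map}) has maximal rank as soon as
\[
|2i+k-e|>\min\{k/3,\ k-3\}.
\]
This contains the cases $k=1,2$, and it leaves at most $\lfloor k/3\rfloor+1$ values of $i$ undecided. We do not prove the full conjecture, which is equivalent to the case $2i+k=e$.

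The result follows from an extension theorem for sections of a rank two bundle on a multiple line (Theorem \ref{ext}). We differentiate such a section $s$ repeatedly with respect to the coefficients of the line. The wedge products of these derivatives are polynomials of small degree, and the Pfaffians of the resulting skew-symmetric matrix are divisible by high powers of $\ell$. This forces the matrix to have rank two or four, and then $s$ satisfies a system of differential equations. A degree count shows that the system has poles along at most one line, and we analyze such systems directly.

Several ingredients come from elsewhere. Differentiation along the pencil of lines through a point is the standard proof of the Grauert--M\"ulich theorem \cite{OSS}. The vanishing, for degree reasons, of minors formed from syzygies is used in \cite{BMMN2}. Our construction of a connection from a matrix of stationary rank is analogous to the flat extensions of \cite{CF}. Shearing of regular singular connections \cite{De} and $p$-curvature \cite{Ka} are classical.

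Section 2 contains the facts about connections that we need. In Section 3 we prove the extension theorem, and in Section 4 we apply it.

\section{Connections and the generic line}

Let $R=K[x,y,z]$ and $F=K(a,b)$, where $a,b$ are indeterminates. In this section and the next we work on $\PP^2_F$, with function field $\cK$, and forms have coefficients in $F$. We put
\[
\ell=z+ax+by,\qquad L=V(\ell),\qquad nL=V(\ell^n).
\]
For an irreducible form $g$, a subscript $g$ denotes the stalk at the generic point of $V(g)$. Congruences modulo $\ell^n$ are taken in the stalk at $\ell$. We suppress twists when multiplying by forms. Every section of $\cO_{nL}(c)$ lifts to a form, and the lift is unique if $c<n$.

The derivations $\partial_a,\partial_b$ act on coefficients, and $D=x\partial_b-y\partial_a$ kills $\ell$. The function field of $L$ is $K(\PP^2)(b)$, and $D/x$ acts on it as $d/db$. An irreducible curve is \emph{fixed} if it is defined over $K$, and \emph{moving} otherwise. If $W$ is a finite dimensional $K$-vector space, a subspace of $W\otimes_KF$ stable under $\partial_a,\partial_b$ is defined over $K$, as one sees from its reduced echelon basis. In particular, the equation $g$ of a moving curve does not divide both $\partial_ag$ and $\partial_bg$.

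A \emph{connection} on a finite dimensional $\cK$-vector space $V$ is a pair of commuting additive maps $\nabla_a,\nabla_b$ satisfying the Leibniz rule for $\partial_a,\partial_b$. We write $\nabla$ for either one, $\nabla^\alpha$ for a monomial in them, and $\nabla_D=x\nabla_b-y\nabla_a$. A tensor killed by both is \emph{horizontal}. A \emph{lattice} is a vector bundle with generic fiber $V$. It is \emph{flat} if it is stable under $\nabla$. Bundles defined over $K$ are flat in the obvious way, and their flat sublattices are again defined over $K$. If $E$ is flat, $v\in E_\ell$ and $n\geq1$, then
\begin{equation}\label{taylor}
\nabla^\alpha v\equiv0 \bmod \ell^n\ \text{ for all }|\alpha|\leq j
\quad\Longrightarrow\quad v\equiv 0\bmod \ell^{n+j}.
\end{equation}

Reflexive sheaves on the plane are locally free, and inclusions between lattices can be checked at generic points of curves. The lattice \emph{generated} by a finite spanning set is the reflexive hull of its $\cO$-span. It has $c_1\geq0$. An inclusion of lattices $B\subset B'$ has a \emph{determinant}, a form $h$ of degree $c_1(B')-c_1(B)$ with $hB'\subset B$. Suppose that $B_t$ is generated by the derivatives of order at most $t$ of a finite set, and let $h_t$ be the determinant of $B_{t-1}\subset B_t$. The Leibniz rule and induction give
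\begin{equation}\label{kill}
h_tB_j\subset B_{j-1}\qquad\text{for all } j\geq t.
\end{equation}

\begin{lemma}\label{alg}
Let $T,E$ be flat bundles and $n\geq2$. Let $\varphi:T_\ell\to E_\ell$ be linear, with $\nabla\varphi\equiv0\bmod\ell^{n-1}$. Then $\varphi$ is congruent modulo $\ell^n$ to a horizontal linear map $\tilde\varphi:T_\ell\to E_\ell$.
\end{lemma}

\begin{proof}
The completion of $\cO_\ell$ is a power series ring in $\ell/x$, on which $\partial_a$ acts as differentiation. So there is a unique formal solution $\hat\varphi$ of $\nabla_a\hat\varphi=0$ with $\hat\varphi\equiv\varphi\bmod\ell$, and this congruence holds modulo $\ell^n$. Now $\nabla_D\hat\varphi$ is killed by $\nabla_a$ and vanishes modulo $\ell$, so it is zero. Thus $\hat\varphi$ is horizontal.

A point of $L$ over the generic point of $\PP^2_K$ is defined by an irreducible polynomial in $K(\PP^2)[b]$. At such a point $\nabla_D$ raises the order of any pole, so $\varphi|_L$ is regular there. Hence $h\varphi|_L$ is regular on all of $L$ for some nonzero form $h\in R$.

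Suppose that near a point of $L$ we have $h\hat\varphi=v+\ell^\nu w$, with $v$ regular and $\nu\geq1$. Applying $\nabla_a^\nu$ and $\nabla_b^\nu$ shows that $x^\nu w|_L$ and $y^\nu w|_L$ are regular, so $w|_L$ is regular. By induction, $h\hat\varphi$ defines a section of $H=\mathcal Hom(T,E)(\deg h)$ on every $\nu L$. Since $H^0(H(-\nu))=H^1(H(-\nu))=0$ for $\nu\gg0$, it is a global section of $H$.
\end{proof}

\begin{lemma}\label{shrink}
Let $E\neq E'$ be flat lattices in $V$ with $c_1(E')\leq c_1(E)$. Then $E''=E\cap E'$ is flat and $c_1(E'')<c_1(E)$. A section of $E$ on $nL$ which is congruent modulo $\ell^n$ to a global section of $E'$ comes from a section of $E''$ on $nL$.
\end{lemma}

\begin{proof}
If $c_1(E'')=c_1(E)$ then $E\subset E'$, and so $E=E'$. The Fitting ideals of a coherent sheaf on which $\nabla$ acts are stable under $\partial_a,\partial_b$, so they are defined over $K$. Since $L$ contains no point algebraic over $K$, the sheaf $E+E'$ is locally free along $L$, and all our sheaves have the same stalk at $\ell$. Now restrict $0\to E''\to E\oplus E'\to E+E'\to0$ to $nL$.
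\end{proof}

The following extension result is valid in any rank. We will need it in rank three.

\begin{proposition}\label{anyrank}
Let $T$ be a flat bundle and $n\geq2c_1(T)+3$. If the sections of $T$ on $nL$ span the fiber at the generic point of $L$, then they all extend to $\PP^2_F$.
\end{proposition}

\begin{proof}
We use induction on $c=c_1(T)$, which is non-negative. It is enough to extend sections $u_1,\dots,u_q$ forming a basis of that fiber, since a general section belongs to such a basis. Lift $u_1\wedge\dots\wedge u_q$ to a form $P$ of degree $c$. It is prime to $\ell$. By Cramer's rule,
\[
\nabla u_i\equiv\sum_j (P_{ij}/P)\,u_j \mod \ell^{n-1}
\]
for forms $P_{ij}$ of degree $c$. Use these two matrices to define $\nabla_a,\nabla_b$ on a space $V$ with basis $\eps_1,\dots,\eps_q$. The entries of $P^2[\nabla_a,\nabla_b]$ are forms of degree $2c$ divisible by $\ell^{n-2}$. They vanish, so we have a connection.

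Normalize the determinant on $V$ by $\det(\eps_1,\dots,\eps_q)=P$, and let $B_t$ be generated by the $\nabla^\alpha\eps_i$ with $|\alpha|\leq t$. Comparing with the $\nabla^\alpha u_i$, we see that the determinant of any $q$ of these generators is congruent modulo $\ell^{n-t}$ to a form of degree $c$.

Suppose that $\det$ is regular on $B_t$ and that $B_0\subsetneq\dots\subsetneq B_t$. Then $t\leq c_1(B_t)\leq c$. There is a form $h$ of degree at most $c+1-t$ with $hB_{t+1}\subset B_t$, namely $P$ if $t=0$ and $h_t$ otherwise. We claim that each determinant $\Delta$ of generators of $B_{t+1}$ is a form. By induction on the number of generators of order $t+1$ involved, $h\Delta$ is a form. It is congruent modulo $\ell^{n-t-1}$ to $h$ times a form, and its degree is at most $2c+1-t<n-t-1$. So the congruence is an equality, proving the claim.

The chain therefore stops at a flat lattice $B$ with $c_1(B)\leq c$. By Lemma \ref{alg}, we can identify $V$ horizontally with the generic fiber of $T$ so that $\eps_i\equiv u_i\bmod\ell^n$. If $B=T$ we are done. Otherwise apply Lemma \ref{shrink} and the induction hypothesis.
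\end{proof}

For the rest of this section $V$ has dimension $2m$, and carries a connection and a horizontal nondegenerate alternating form $\omega$ with values in the rational sections of $\cO(c)$. A lattice $B$ has a Pfaffian $\Pf(B)$, a rational form of degree $mc-c_1(B)$. If $B\subset B'$ has determinant $h$, then $\Pf(B)=h\Pf(B')$. In a local basis of $B$, the trace of the matrix of $\nabla$ is the logarithmic derivative of the Pfaffian. If $g\nabla B\subset B$, the two linear maps induced by $g\nabla_a$ and $g\nabla_b$ on $B_g/gB_g$ are called the \emph{residues}.

\begin{lemma}\label{shear}
Let $g$ define a moving line. Suppose that $B\subset B'$ has determinant $g$, that $\nabla B\subset B'$, and that $n=\ord_g\Pf(B)\geq1$. Then there are lattices $C_0\supset C_1\supset\cdots$ with $C_n=B$, each inclusion having determinant $g$, with the following properties.
\begin{enumerate}
\item We have $g\nabla C_0\subset C_0$, with residues $(\partial_ag)\rho_0$ and $(\partial_bg)\rho_0$, where $\rho_0$ is nilpotent. The form $\omega$ is regular and unimodular on $(C_0)_g$.
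\item If $n\geq2$, then $g\nabla C_\nu\subset C_\nu$ for all $\nu\geq1$, with residues $(\partial_ag)\rho_\nu$ and $(\partial_bg)\rho_\nu$. Here $\rho_\nu$ has rank one and trace $\nu$, its kernel is given by $C_{\nu+1}$, and its image by $gC_{\nu-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
We only change the stalk at $g$, and we work there. Say $g\nmid\partial_ag$, and put
\[
\theta=\frac{g}{\partial_ag}\nabla_a,\qquad \tau=\nabla_b-\frac{\partial_bg}{\partial_ag}\nabla_a .
\]
These commute, because the underlying derivations send $(g,b)$ to $(g,0)$ and to $(0,1)$. The operator $\theta$ preserves $B$, and modulo $g$ it induces a map $\rho_n$ of rank one and trace $n$.

Suppose that $\theta$ preserves $C_\nu$ and induces $\rho_\nu$ of rank one and trace $\nu\geq1$. Choose a basis $u,v_2,\dots,v_{2m}$ such that $u$ lifts a generator of the image and the $v_i$ lift a basis of the kernel. Let $C_{\nu\pm1}$ have basis $g^{\pm1}u,v_2,\dots,v_{2m}$. Since $\theta u-\nu u$ and $\theta v_i$ lie in $gC_\nu$, both lattices are preserved by $\theta$. The induced map $\rho_{\nu-1}$ kills the $v_i$ and has trace $\nu-1$, while $\rho_{\nu+1}$ has image spanned by $gu$ and trace $\nu+1$. This constructs the chain, and $\rho_0$ is nilpotent.

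If $\tau$ has a pole of order $\mu\geq1$ on $C_\nu$, its leading coefficient $N$ satisfies $[\rho_\nu,N]=\mu N$. This is impossible for $\nu=0$. Likewise, a leading polar coefficient of $\omega$ on $C_0$ would be an eigenvector with nonzero eigenvalue for the nilpotent action of $\rho_0$ on bilinear forms. Since $\ord_g\Pf(C_0)=0$, we obtain (1).

On $C_n$ we have $\mu\leq1$, and the eigenvalues of $[\rho_n,\cdot\,]$ are $0,\pm n$. So $\tau$ preserves $C_n$ if $n\geq2$. Whenever $\tau$ preserves $C_\nu$ with $\nu\geq1$, it commutes with $\rho_\nu$ and so preserves $C_{\nu\pm1}$. This gives (2).
\end{proof}

\begin{lemma}\label{modp}
Let $\dim V=2$, and let $\eps\in V$ be such that $\eps,\nabla_a\eps,\nabla_b\eps$ span $V$. Let $B_t$ be generated by the $\nabla^\alpha\eps$ with $|\alpha|\leq t$. Let $g$ define a line other than $L$, and let $C$ be a lattice with $g\nabla C\subset C$ whose residues are nilpotent and not both zero. Assume that $C_\ell/\ell C_\ell$ has a basis killed by $\nabla_D$.
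\begin{enumerate}
\item If $g$ is fixed, then $(B_t)_g=(B_1)_g$ for all $t\geq1$.
\item Suppose that $g\nmid\partial_ag$, that $C=C_0$ is as in Lemma \ref{shear}, that $c_1(C)\leq c$, and that $\eps\in H^0(C)$. Then $\omega(\nabla_a^\mu\eps,\nabla_a^{\mu+1}\eps)$ has a pole along $g$ for some $\mu\leq c/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) for a given $t$, and statement (2), each concern the orders along $g$ of finitely many of the $\omega(\nabla^\alpha\eps,\nabla^\beta\eps)$. All data are defined over a finitely generated localization of $\Lambda[a,b]$, for a finitely generated ring $\Lambda\subset K$. Reduce modulo a general maximal ideal of $\Lambda$, with residue field $\kappa$ of large characteristic $p$. This preserves the hypotheses and these orders, so we may work over $\kappa(a,b)$. Let $\cA$ be the bundle of traceless endomorphisms of $C$. By relative Serre vanishing and duality, we may assume that $H^1(\cA(-p))=H^0(\cA(1-p))=0$.

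The operators $\Psi_a=g^p\nabla_a^p$ and $\Psi_b=g^p\nabla_b^p$ are linear. They are traceless because $\omega$ is horizontal, so they are horizontal sections of $\cA(p)$. The section $x^p\Psi_b-y^p\Psi_a=g^p\nabla_D^p$ vanishes on $L$ by assumption. The order along $L$ of a nonzero horizontal section is a multiple of $p$. Hence
\[
x^p\Psi_b-y^p\Psi_a=\ell^p\Psi_0
\]
for a horizontal section $\Psi_0$ of $\cA(p)$. This is a cycle in the exact Koszul complex
\[
0\to\cA(-p)\to\cA^3\to\cA(p)^3\to\cA(2p)\to0
\]
of $x^p,y^p,\ell^p$. Since $H^1(\cA(-p))=0$, it is the image of a global section of $\cA^3$. Applying $g\nabla$ to that section gives an element of $H^0(\cA(1-p))=0$. So if $(\Psi_a,\Psi_b)\neq0$, there is a nonzero horizontal $N\in H^0(\cA)$.

Along $g$, such an $N$ commutes with a nonzero nilpotent residue, so the constant $\det N$ is zero. Thus $N^2=0$, and $M=\ker N$ is a $\nabla$-stable line in $V$. If instead $\Psi_a=\Psi_b=0$, then $V$ has a horizontal basis by Cartier's theorem \cite[Theorem 5.1]{Ka}, and again there is a $\nabla$-stable line $M$. The residues are nilpotent, so the connections induced on the line bundles $M\cap C$ and $Q=(C/(M\cap C))^{**}$ have no poles.

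(1) Since $g$ is fixed, all logarithmic derivatives of rational functions are regular at $g$. So $\nabla$ multiplies every element of $M$, and every element of $V/M$, by an element of $\cO_g$. Hence $(B_1)_g$ is generated by $\eps$ and elements of $M$, and it is stable under $\nabla$.

(2) Modulo $g$ we have
\[
\Psi_a\equiv(\partial_ag)^p\rho_0(\rho_0-1)\cdots(\rho_0-p+1)=-(\partial_ag)^p\rho_0\neq0 .
\]
So $N$ exists. It induces a nonzero map $Q\to M\cap C$, whence $2\deg Q\leq c$. The image of $\eps$ in $Q$ is a nonzero section. Let $\mu\leq c/2$ be its order along $g$. The kernel and image of $\rho_0$ are both given by $M$. Therefore, for $i\leq\mu$, the vector $\nabla_a^i\eps$ lies in $C_g$ and its image in $Q$ has order $\mu-i$. For $v=\nabla_a^\mu\eps$ we get $g\,\omega(v,\nabla_av)\equiv(\partial_ag)\,\omega(v,\rho_0v)\not\equiv0$ modulo $g$.
\end{proof}

\section{Sections of rank two bundles on the generic multiple line}

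\begin{theorem}\label{ext}
Let $E$ be a rank two bundle defined over $K$, and put $c=c_1(E)$. Let $k\geq\max\{1,c+3\}$, and assume that $c<0$ or $2k\geq3c+10$. Then every section of $E$ on $kL$ extends to $\PP^2_F$.
\end{theorem}

\begin{proof}
Suppose that $(E,k,s)$ is a counterexample with $k$ minimal.

\smallskip
(I) \emph{We have $s\wedge\nabla_Ds\neq0$ on $L$.}

Otherwise $s|_L$ lies generically in a line stable under $d/db$, hence defined over $K(\PP^2)$. This line gives a saturated line bundle $M\subset E$, defined over $K$. The quotient is locally free along $L$, so $s|_L$ is a section of $M|_L$, and it extends to a global section of $M$. After subtracting this section we have $s=0$ if $k=1$, and otherwise $s=\ell s'$ for a section $s'$ of $E(-1)$ on $(k-1)L$. The hypotheses hold for $(E(-1),k-1)$, so $s'$ extends, a contradiction.

It follows that $c\geq-1$, so $k\geq2$. Then $s\wedge\nabla_as$ or $s\wedge\nabla_bs$ is nonzero on $L$, so $c\geq0$. Among the counterexamples with this $k$ we now choose one with $c$ minimal. Put $\delta=k-c-2$. The hypothesis becomes
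\begin{equation}\label{hyp}
0\leq c\leq2\delta-6 .
\end{equation}

\smallskip
(II) \emph{Construction of a connection.}

The derivative $s_\alpha=\nabla^\alpha s$ is a section of $E$ on $(k-|\alpha|)L$. For $|\alpha|,|\beta|\leq\delta+1$ there is a unique form $w_{\alpha,\beta}$ of degree $c$ with
\[
w_{\alpha,\beta}\equiv s_\alpha\wedge s_\beta\mod\ell^{k-\max\{|\alpha|,|\beta|\}}.
\]
Write $\alpha+a$ for the index of $\nabla_a\nabla^\alpha$, and similarly for $b$. For $|\alpha|,|\beta|\leq\delta$ we have
\begin{equation}\label{leib}
\partial_aw_{\alpha,\beta}=w_{\alpha+a,\beta}+w_{\alpha,\beta+a},
\end{equation}
and likewise for $b$, since the two sides agree modulo $\ell^{c+1}$.

Let $1\leq t\leq\delta$. On the $\cK$-space with basis $\eps_\alpha$, $|\alpha|\leq t$, put $\omega(\eps_\alpha,\eps_\beta)=w_{\alpha,\beta}$. Let $V_t$ be the quotient by the radical, let $2m_t$ be its dimension, and let $B_t$ be the lattice generated by the $\eps_\alpha$. Then $\omega$ is regular on $B_t$. By (I) the $s_\alpha$ generate $E_\ell/\ell^{k-t}E_\ell$, on which the wedge product is a perfect pairing. So $\eps_\alpha\mapsto s_\alpha$ induces a surjection
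\[
\varphi_t:(B_t)_\ell\longrightarrow E_\ell/\ell^{k-t}E_\ell
\]
which carries $\omega$ to the wedge product. Split off a unimodular plane from $(B_t)_\ell$. Its orthogonal complement is killed by $\varphi_t$, so $\omega$ is divisible by $\ell^{k-t}$ there. Thus
\begin{equation}\label{pf}
\ord_\ell\Pf(B_t)\geq(m_t-1)(k-t).
\end{equation}
Since $\Pf(B_t)$ is a form of degree $m_tc-c_1(B_t)$, we get
\begin{equation}\label{ineq}
c_1(B_t)+(m_t-1)(\delta+2-t)\leq c.
\end{equation}

The $m_t$ are non-decreasing. By (\ref{hyp}) and (\ref{ineq}), $m=m_3$ is $1$ or $2$, and if $m=2$ then $\delta\geq5$ and $m_4=2$. Let $r\leq\delta$ be maximal with $m_r=m$, and put $t_0=2m-1$. Thus $r\geq3$ if $m=1$, and $r\geq4$ if $m=2$. For $t_0\leq t\leq r$ we can identify $V_t$ with $V=V_r$.

For sums over $|\alpha|\leq r-1$, define
\[
\nabla_a\Big(\sum f_\alpha\eps_\alpha\Big)=\sum\big((\partial_af_\alpha)\eps_\alpha+f_\alpha\eps_{\alpha+a}\big),
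\]
and similarly $\nabla_b$. By (\ref{leib}), such sums satisfy $\partial\,\omega(v,v')=\omega(\nabla v,v')+\omega(v,\nabla v')$. As $\omega$ is nondegenerate, $\nabla$ is well defined on $V$. For $|\alpha|,|\beta|\leq r-1$ we find
\[
\omega(\nabla_a\nabla_b\eps_\alpha,\eps_\beta)=\partial_aw_{\alpha+b,\beta}-w_{\alpha+b,\beta+a}=w_{\alpha+a+b,\beta},
\]
so $\nabla_a$ and $\nabla_b$ commute. We have a connection for which $\omega$ is horizontal, and $\varphi_{t+1}\nabla=\nabla\varphi_t$ for $t_0\leq t<r$.

Put $\eps=\eps_0$. From now on $\eps_\alpha$ means $\nabla^\alpha\eps\in V$ for every $\alpha$, and $B_t$ $(t\geq t_0)$ is the lattice in $V$ generated by those with $|\alpha|\leq t$. This changes nothing up to order $r$. Let $h_t$ be the determinant of $B_{t-1}\subset B_t$.

\smallskip
(III) \emph{If $r<\delta$, then $\deg h_t\geq\delta+1-r$ for $t_0<t\leq r$.}

Suppose not, and put $h=h_t$, so that $c+\deg h<k-r-1$. For indices of order at most $r+1$ put $\Delta_{\alpha,\beta}=w_{\alpha,\beta}-\omega(\eps_\alpha,\eps_\beta)$. This is zero when both orders are at most $r$.

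By (\ref{kill}), $h$ times a generator of order $r$ is an $\cO_\ell$-combination of generators of lower order. Differentiate this relation and its image under $\varphi_r$. For each $|\gamma|=r+1$ we obtain coefficients $f_\alpha$, regular at $\ell$, with
\[
h\eps_\gamma=\sum_{|\alpha|\leq r}f_\alpha\eps_\alpha,\qquad
hs_\gamma\equiv\sum_{|\alpha|\leq r}f_\alpha s_\alpha\mod\ell^{k-r-1}.
\]
Hence $h\Delta_{\gamma,\beta}\equiv\sum f_\alpha\Delta_{\alpha,\beta}$ modulo $\ell^{k-r-1}$. If $|\beta|\leq r$ the right side is zero, and the left side is a form because $h\eps_\gamma\in B_r$. Its degree is less than $k-r-1$, so $\Delta_{\gamma,\beta}=0$. In particular $\omega$ is regular on $B_r\times B_{r+1}$, and the same argument now applies to $|\beta|=r+1$. So all the $\Delta_{\alpha,\beta}$ vanish and $m_{r+1}=m$, contrary to the choice of $r$.

\smallskip
(IV) \emph{Let $t_0\leq j<r$. There is no flat lattice $T$ in a subspace of $V$ with all of the following properties: $\omega$ is regular on $T$; the stalk $T_\ell$ lies in $(B_j)_\ell$ and $\varphi_j$ is surjective on it; and some $\sigma\in H^0(T)$ satisfies $\varphi_j(\nabla^\alpha\sigma)=\varphi_j(\eps_\alpha)$ for all $|\alpha|\leq j$.}

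Given such a $T$, Lemma \ref{alg} provides a horizontal $\tilde\varphi:T_\ell\to E_\ell$ congruent to $\varphi_j$ modulo $\ell^{k-j}$. By (\ref{taylor}), $\tilde\varphi(\sigma)\equiv s\bmod\ell^k$. The restriction of $\omega$ to $T$ and the pullback of the wedge product are horizontal and agree modulo $\ell$, so they are equal. Therefore the wedge product is regular on the flat lattice $E'=\tilde\varphi(T)^{**}$, and $c_1(E')\leq c$. If $E'=E$ then $s$ extends. If not, it extends by Lemma \ref{shrink} and the minimality of $c$. Either way we have a contradiction.

\smallskip
(V) \emph{If $m=1$, then $\deg h_t\geq2$ for $1<t\leq r$.}

By (I) the forms $\Pf(B_1),\dots,\Pf(B_r)$ are prime to $\ell$. So these lattices agree at $\ell$, and $\ell\nmid h_t$. The map $\varphi_1$ identifies their fiber at the generic point of $L$ with that of $E$, compatibly with $\nabla_D$. This fiber has a basis killed by $\nabla_D$, because $E$ is defined over $K$.

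If $\deg h_t=0$, then $T=B_{t-1}$, $\sigma=\eps$ and $j=1$ contradict (IV). Suppose that $g=h_t$ is linear. If $g$ is fixed, the residues on $B_{t-1}$ have rank at most one and trace zero. They are not both zero, since $B_t\neq B_{t-1}$. This contradicts Lemma \ref{modp}(1).

If $g$ is moving, say $g\nmid\partial_ag$, apply Lemma \ref{shear} to $B_{t-1}\subset B_t$. Then $\omega$ is regular on $C_0$, so $c_1(C_0)\leq c$. If $\rho_0=0$, then $T=C_0$, $\sigma=\eps$ and $j=1$ contradict (IV). Otherwise Lemma \ref{modp}(2) shows that some $\omega(\eps_\alpha,\eps_\beta)$ with $|\alpha|,|\beta|\leq c/2+1\leq\delta$ has a pole. But $r=\delta$ by (III), so this product is the form $w_{\alpha,\beta}$, a contradiction.

\smallskip
(VI) \emph{If $m=2$, then $\deg h_t\geq2$ for $3<t\leq r$.}

Suppose that $\deg h_t\leq1$, and put $j=t-1$. By (\ref{pf}),
\[
n=\ord_\ell\Pf(B_j)\geq k-j\geq c+3.
\]
So the trace of $\nabla$ on $B_j$ has a pole along $L$, and we must have $h_t=\ell$. Lemma \ref{shear} gives lattices $C_\nu$ with $C_n=B_j$, and $\omega$ is regular on $C_0$.

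For $\nu\geq1$ the map $\rho_\nu$ is induced both by $\ell\nabla_a/x$ and by $\ell\nabla_b/y$, so it is regular on all of $L$. The idempotent $\rho_\nu/\nu$ splits $C_\nu|_L$ as the direct sum of $C_{\nu+1}/\ell C_\nu$ and $\ell C_{\nu-1}/\ell C_\nu$. Thus multiplication by $\ell$ gives isomorphisms $Q_{\nu-1}(-1)\cong Q_\nu$ between the line bundles $Q_\nu=C_\nu/C_{\nu+1}$ on $L$, and $C_0/C_\nu$ is a line bundle on $\nu L$.

It follows that $T=\bigcap_\nu C_\nu$ is a proper saturated subsheaf of $C_0$, hence a bundle. It is flat, since $\nabla C_{\nu+1}\subset C_\nu$. It has rank three, because for $N\gg0$
\[
h^0(T(N))\geq h^0(C_0(N))-\sum_{\nu\geq0}h^0(Q_0(N-\nu))=\tfrac32N^2+O(N).
\]
At a point of $L$, the completion of the rank one torsion-free sheaf $C_0/T$ surjects onto the complete local ring, so it is free. Hence $C_0/T$ is invertible along $L$, and
\[
C_\nu=T+\ell^\nu C_0,\qquad C_\nu/\ell^\nu C_0=T|_{\nu L}.
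\]

For $\nu\geq1$, an element $v$ of $C_\nu$ lies in $C_{\nu+1}$ exactly when $\nabla_av\in C_\nu$. The derivatives of $\eps$ of order at most $j$ lie in $C_n$, so $\eps\in C_{n+j}$. Also $\eps\notin T$, since its derivatives span $V$. Its image in $C_0/T$ is therefore a nonzero section divisible by $\ell^{n+j}$, and $n+j\geq k$. As $c_1(C_0)\leq2c$, we obtain $c_1(T)\leq2c-k$. Since $2k\geq3c$, this gives
\[
2c_1(T)+3\leq c+3\leq n.
\]

The $\eps_\alpha$ with $|\alpha|\leq j$ define sections of $T$ on $nL$ which span the fiber at the generic point of $L$. By Proposition \ref{anyrank}, the section defined by $\eps$ extends to some $\sigma\in H^0(T)$. The summands of $T|_L$ have degrees between $0$ and $c_1(T)$, so $H^0(T(-\nu)|_L)=0$ for $\nu\geq n$. Hence $\sigma$ and $\eps$ also define the same section on $(n+j)L$. This means that $\eps-\sigma\in\ell^{n+j}C_0$, and so $\nabla^\alpha(\eps-\sigma)\in\ell^nC_0$ for $|\alpha|\leq j$.

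Finally, $\varphi_j$ kills $\ell^nC_0$, because $\omega$ is regular on $C_0$ and $n\geq k-j$. Since $B_j=T+\ell^nC_0$, the pair $(T,\sigma)$ contradicts (IV).

\smallskip
(VII) \emph{Conclusion.}

Put $\lambda=\delta+1-r$. By (III), (V) and (VI), $\deg h_t\geq\max\{2,\lambda\}$ for $t_0<t\leq r$. Also $c_1(B_{t_0})\geq0$. Apply (\ref{ineq}) with $t=r$. If $m=1$ we get
\[
c\geq2(r-3)+2\lambda=2\delta-4.
\]
If $m=2$ we get
\[
c\geq2(r-4)+\lambda+(\lambda+1)=2\delta-5 .
\]
Both contradict (\ref{hyp}).
\end{proof}

\section{Maximal rank for height three complete intersections}

We can now prove our main result.

\begin{theorem}\label{main}
Let $A=R/(f_1,f_2,f_3)$ be a graded Artinian complete intersection over a field of characteristic zero, with socle degree $e$. Let $\ell$ be a general linear form and let $k\geq1$. If
\[
|2i+k-e|>\min\{k/3,\ k-3\},
\]
then $\times\ell^k:A_i\to A_{i+k}$ has maximal rank. It is injective if $2i+k\leq e$, and surjective if $2i+k\geq e$.
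\end{theorem}

\begin{proof}
By Gorenstein duality the map is the transpose of $\times\ell^k:A_{e-i-k}\to A_{e-i}$, so we may assume that $2i+k\leq e$. Since $K$ is infinite, it is enough to prove injectivity over $F$ for $\ell=z+ax+by$.

Let $\cE$ be the kernel of $[f_1,f_2,f_3]:\bigoplus\cO(-\deg f_\nu)\to\cO$. It is a rank two bundle with $c_1(\cE)=-e-3$ and $\bigoplus_jH^1(\cE(j))=A$. Put $E=\cE(i+k)$ and $c=c_1(E)$. Then
\[
e-2i-k=k-3-c.
\]
This number is non-negative, so $k\geq c+3$. It exceeds $k-3$ exactly when $c<0$, and it exceeds $k/3$ exactly when $2k\geq3c+10$. So Theorem \ref{ext} applies, and the first map in the exact sequence
\[
H^0(E)\to H^0(E|_{kL})\to A_i\otimes F\xrightarrow{\ \times\ell^k\ }A_{i+k}\otimes F
\]
is surjective. Hence the last map is injective.
\end{proof}

\begin{remark}
The same proof, with Serre duality in place of Gorenstein duality, applies to the module $\bigoplus_jH^1(\cE(j))$ of any rank two bundle $\cE$ on $\PP^2$, with $e=-c_1(\cE)-3$. For $k=1,2$ this recovers the results of \cite{FFP} and \cite{Ma} on these modules.
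\end{remark}

In \cite{HMNW} it is asked whether the graded Betti numbers of $(f_1,f_2,f_3,\ell^k)$ depend only on the degrees. For the Hilbert function, Theorem \ref{main} immediately gives the following.

\begin{corollary}
With $A$ and $\ell$ as above,
\[
\dim\,[A/\ell^kA]_j=\max\{0,\ \dim A_j-\dim A_{j-k}\}
\]
whenever $|2j-k-e|>k/3$. This excludes at most $\lfloor k/3\rfloor+1$ values of $j$.
\end{corollary}

There is also a consequence in height four.

\begin{corollary}
Let $B=K[x,y,z,w]/(g_1,g_2,g_3,w^k)$ be a graded Artinian complete intersection of socle degree $e'$. Multiplication by a general linear form from $B_{j-1}$ to $B_j$ has maximal rank whenever $|2j-1-e'|>k/3$. If all four generators have degree $d$, it is injective for $j<(11d-9)/6$.
\end{corollary}

\begin{proof}
The forms $f_\nu=g_\nu|_{w=0}$ define a complete intersection $A$ of socle degree $e=e'-k+1$. Scaling $w$ degenerates $B$ flatly to $A[w]/(w^k)$, so by semicontinuity it is enough to treat this algebra. There, multiplication by $w-\ell$ from degree $j-1$ to degree $j$ has kernel and cokernel isomorphic to those of $\times\ell^k:A_{j-k}\to A_j$. Since $2(j-k)+k-e=2j-1-e'$, Theorem \ref{main} applies.
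\end{proof}

For comparison, \cite{BMMN1} proves injectivity for $j<\lfloor(3d+1)/2\rfloor$ for all complete intersections of four forms of degree $d$, without assuming that one of them is a power of a linear form.

The constant $1/3$ comes from the bound $\deg h_t\geq2$ in steps (V) and (VI). To lower it by this method one would have to treat connections with poles on curves of higher degree. In the middle case $2i+k=e$ we have $\delta=1$, and too few derivatives are available to construct the connection. This suggests an intermediate problem.

\begin{question}
Can $k/3$ be replaced in Theorem \ref{main} by a function of $k$ which is $o(k)$?
\end{question}

\end{document}
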